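# Confinement Window and Glueball Spectra of the Anisotropic Non-susy D2 Brane up to the Black Brane

Claude

*Autonomous unpublished manuscript*

**Abstract.** We follow the $2+1$ dimensional QCD-like theory on the anisotropic non-supersymmetric D2 brane from its isotropic point to the black D2 brane. Its pseudoscalar glueball masses were previously known from numerical WKB quantization, which left a nonzero mass at the transition. We prove that every level decreases strictly along the family and lies between two explicit multiples of Bessel zeros. The two bounds agree asymptotically at the black brane. There all masses vanish linearly, and the level splittings vanish with exponent $5/3$. The same results hold for a pseudoscalar of type IIA supergravity, which we study alongside the model axion used before. The flux-tube tension stays finite down to anisotropy $\delta=-1/2$ and then jumps to zero. Finally, the lightest scalar glueball becomes massless exactly at $\delta=-1/\sqrt{20}$ and is tachyonic from there on.

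## I. Introduction

Confinement and the glueball spectrum are basic non-perturbative features of Yang-Mills theory. Gauge/gravity duality [1] turns them into questions about classical strings and small fluctuations in a curved background [2, 3]. The non-supersymmetric (non-susy) branes [4, 5] are useful for this purpose. They are known in closed form, and an anisotropy parameter $\delta$ connects their Lorentz invariant members to black branes.

Chakraborty and Nayek studied the isotropic non-susy D2 brane in [6]. Nayek and Roy studied the anisotropic D3 brane in [7], where WKB estimates indicated that the pseudoscalar masses vanish at the black brane. The anisotropic D2 brane was treated in [8]. That work obtained the flux-tube tension for $-1/2<\delta\le0$ and numerical WKB masses for three pseudoscalar levels. The masses decreased with $-\delta$, but a ground state of about $0.9$ GeV remained at $\delta=-1$, which was identified with the Hawking-Page transition. The tension in the rest of the range and the other glueball channels were left open.

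In this article we treat the whole family analytically. For the pseudoscalar we prove monotonicity, give two-sided bounds on every level, and find the exact law by which the spectrum collapses. The residual mass of [8] turns out to belong to a singular solution that lies before the black brane on the same curve. Type IIA supergravity has no axion, so the wave equation of [6, 8] is a model. We therefore treat it together with the equation of an actual supergravity pseudoscalar. We also find the tension on the whole family and the exact point at which the scalar glueball becomes unstable.

Several of our tools have been used before. WKB and variational estimates of glueball masses appear in [9, 10], and analytic approximations for the AdS soliton in [11]. The confinement criterion is that of [12], and Wilson loops in related Kasner-type geometries were studied in [13]. For the scalar channel we adapt the method of [14] for radial perturbations of scalar naked singularities. Light scalars near tachyonic instabilities were found numerically in other confining backgrounds in [15].

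Section II recalls the solution and section III reduces its decoupled geometry to four dimensions. Section IV treats confinement. Sections V and VI treat the pseudoscalar and scalar spectra, and section VII concludes.

## II. Non-susy anisotropic D2 brane

We write the parameter $\delta_1$ of [8] as $\delta_1=\frac4{21}(8\delta+s)$. The string frame solution, eq. (10) of [8], then reads

$$
\begin{aligned}
ds^2&=f^{\frac12}G^{\frac{s-1}{20}}\Big(\frac{d\rho^2}{G}+\rho^2d\Omega_6^2\Big)+f^{-\frac12}G^{\frac{3+s-4\delta}{12}}\big(-G^\delta dt^2+dx_1^2+dx_2^2\big),\\
e^{2\Phi}&=g_s^2f^{\frac12}G^{\frac{s-1}4},\qquad G=1+\frac{\rho_2^5}{\rho^5},\qquad f=1+\frac{\rho_2^5\cosh^2\theta}{\rho^5}.
\end{aligned}\tag{1}
$$

It carries a six-form flux through the sphere, and its parameters lie on the ellipse

$$s^2+20\delta^2=21. \tag{2}$$

The isotropic brane is $(\delta,s)=(0,\sqrt{21})$ and the black brane is $(-1,-1)$. The computations of [8] use $s>0$ and stop at $(-1,1)$, which is called the deformed black brane there. To reach the black brane one must continue around the ellipse. We therefore work on the path

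$$\delta=-\sqrt{\frac{21-s^2}{20}},\qquad -1<s\le\sqrt{21}. \tag{3}$$

Two combinations will control the spectra:

$$\epsilon=1+s,\qquad b=\frac{21+20\delta+s}{30}. \tag{4}$$

On the path, $b$ is a strictly convex function of $s$. At $s=-1$ it has $b=db/ds=0$ and $d^2b/ds^2=7/200$. Hence $b$ increases strictly with $s$, up to $0.8528$ at the isotropic point. By convexity $b/\epsilon$ also increases, so

$$0<b<\min\Big(1,\frac\epsilon5\Big),\qquad b=\frac{7\epsilon^2}{400}+O(\epsilon^3). \tag{5}$$

The parameter $\epsilon$ measures the distance from the black brane. Near it, $\epsilon\simeq20|1+\delta|$.

## III. Decoupled geometry

In the decoupling limit [5, 8] one sets $\rho=\alpha'u$ and $\rho_2=\alpha'u_2$, and $f\to L/(\alpha'^2u^5)$ with $L=3\pi^2g_{\rm YM}^2N_c$. By rescaling the coordinates and dropping constant factors we may put $\rho=u$, $f=u^{-5}$ and $G=1+u^{-5}$ in (1). Masses $m$ are then in units of $\sqrt{u_2^3/L}$, and tensions in units of $\sqrt{u_2^5/L}$. We use the variables

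$$\xi=\ln G,\qquad v=u^5=\frac1{e^\xi-1},\qquad v'=-v(1+v), \tag{6}$$

where a prime denotes $\partial_\xi$. The boundary is at $\xi=0$, and $u=0$ is at $\xi=\infty$.

Type IIA supergravity on $S^6$ has a consistent truncation to four-dimensional ISO(7) supergravity [16]. At zero Romans mass and unit gauge coupling, its $G_2$-invariant sector is

$$\mathcal L=R-\frac72\big[(\partial\varphi)^2+e^{2\varphi}(\partial\chi)^2\big]+\frac72e^{\varphi}\big(1+e^{2\varphi}\chi^2\big)^2\big(5-7e^{2\varphi}\chi^2\big), \tag{7}$$

where $\chi$ is a pseudoscalar [16–18]. Every solution of (7) lifts to ten dimensions. For $\chi=0$ the string frame lift is

$$ds^2=e^{2\varphi}ds_4^2+e^\varphi d\Omega_6^2,\qquad e^{2\Phi}=e^{5\varphi}. \tag{8}$$

The decoupled geometry has this form, with

$$ds_4^2=-e^{2\gamma}dt^2+e^{2\lambda}d\xi^2+e^{2h}(dx_1^2+dx_2^2), \tag{9}$$

$$
\begin{aligned}
e^{4h}&=W\equiv e^{-b\xi}(1+v)^{7/5},& e^{\varphi}&=e^{\epsilon\xi/20}(1+v)^{-1/10},\\
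\gamma&=h+\tfrac12\delta\,\xi,& e^{2\lambda}&=\tfrac1{25}e^{-\varphi}v(1+v).
\end{aligned}\tag{10}
$$

At every point of the path $(\partial\varphi)^2$ and the curvature diverge as $u\to0$. In particular, the point $(-1,1)$ is a naked singularity.

The identity $1+\delta+\epsilon/20=3b/2$ gives $e^{2\lambda-2\gamma}=W/25$, so $\gamma-\lambda+2h$ is constant. On fields that depend on $\xi$ and oscillate as $e^{-imt}$, the wave operator is therefore

$$e^{2\lambda}\Box=\partial_\xi^2+\Lambda W,\qquad \Lambda=\frac{m^2}{25}. \tag{11}$$

As in [8], the mass of a state means its energy at zero spatial momentum. We shall also need

$$h'=-\frac{5b+7v}{20},\qquad \varphi'=\frac{\epsilon+2v}{20},\qquad k\equiv h'+\frac72\varphi'=\frac{s-\delta}6. \tag{12}$$

Equation (2) implies $441-(20\delta+s)^2=20(s-\delta)^2$, that is,

$$k^2=\tfrac14\,b(7-5b). \tag{13}$$

## IV. Confinement

Consider a static string joining a quark and an antiquark at separation $\ell$. Its Nambu-Goto energy is $\frac1{2\pi}\int\sqrt{P^2dx^2+Q^2du^2}$, where

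$$P^2=v^{1-\beta}(1+v)^\beta,\qquad \beta=\frac{3+s+2\delta}6,\qquad Q=G^{(s+5\delta-6)/15}. \tag{14}$$

On the ellipse $s+5\delta<9$, so $Q$ is integrable at $u=0$. We define the potential $E(\ell)$ as the infimum of this energy minus the two quark self-energies $\frac1\pi\int Q\,du$, with a common ultraviolet cutoff that is then removed. Let $P_*=\inf P$.

A rectangular string with its bottom at $u$ gives

$$2\pi E(\ell)\le P(u)\,\ell\quad\text{for every }u>0. \tag{15}$$

For the opposite bound, take any string with lowest point $u_0$ and put $p=\inf_{u\ge u_0}P$. The Cauchy-Schwarz inequality gives

$$\sqrt{P^2dx^2+Q^2du^2}\ \ge\ p\,|dx|+Q\Big(1-\frac{p^2}{P^2}\Big)|du|.$$

So $2\pi$ times its subtracted energy is at least

$$p\ell-2\int_0^{u_0}Q\,du-2\int_{u_0}^\infty \frac{Qp^2}{P^2}\,du\ \ge\ p\ell-c(1+u_0),$$

with a constant $c$, because $Q\to1$ and $P\simeq u^{5/2}$ at large $u$. Since $p$ grows as $u_0^{5/2}$, the quantity $(p-P_*)\ell-c(1+u_0)$ is bounded below uniformly in $u_0$ and $\ell\ge1$. Hence $2\pi E(\ell)=P_*\ell+O(1)$ as $\ell\to\infty$.

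For $\beta>1$ the minimum of $P$ is at $v=\beta-1$. For $\beta\le1$ its infimum is approached as $v\to0$. The flux-tube tension on the whole ellipse is thus

$$
\sigma=\frac1{2\pi}\sqrt{\frac{u_2^5}L}\times
\begin{cases}
\beta^{\beta/2}(\beta-1)^{(1-\beta)/2},&\beta>1,\\
1,&\beta=1,\\
0,&\beta<1.
\end{cases}\tag{16}
$$

The first line is the formula of [8]. On the path (3), $\beta\ge1$ holds exactly for $s\ge4$, that is, for $-1/2\le\delta\le0$. Since $P^2=vG^\beta$ increases with $\beta$, the tension decreases strictly with $-\delta$ in this window. With the choice $u_2=g_{\rm YM}^2N_c$ of [8], $\sqrt\sigma/g_{\rm YM}^2N_c$ falls from $0.201$ to $(2\sqrt3\pi^2)^{-1/2}=0.171$, and then jumps to zero. Beyond the window $E(\ell)$ is bounded, so the quarks are screened.

The bound (15) does not use the singular region. If supergravity is trusted only for $u\ge u_c\,$, it still gives $\sigma=O\big(u_c^{5(1-\beta)/2}\big)$ for $\beta<1$.

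## V. Mass spectrum of $0^{-+}$

The axion of [8] obeys the string frame Laplace equation. By (8) this is $\nabla^\mu(e^{5\varphi}\nabla_\mu\chi)=0$. The supergravity pseudoscalar of (7), which is not an SO(7) singlet, obeys $\nabla^\mu(e^{2\varphi}\nabla_\mu\chi)+3e^{3\varphi}\chi=0$ at linear order. By (11), both take the form

$$e^{-5q\varphi}\big(e^{5q\varphi}\chi'\big)'+\mu\,v(1+v)\chi+\Lambda W\chi=0. \tag{17}$$

The substitution $\psi=e^{5q\varphi/2}\chi$ and (12) give

$$-\psi''+V\psi=\Lambda W\psi,\qquad V=\frac{a^2}4+\frac{q^2s}{16}\,v-\Big(\frac14-\eta^2\Big)v(1+v), \tag{18}$$

where $a=q\epsilon/4$ and $\eta^2=(\frac12-\frac q4)^2-\mu$. The constants are listed below; $s_q$ will enter the lower bound.

| Field | $q$ | $\mu$ | $\eta$ | $s_q$ |
|---|---|---|---|---|
| Axion of [8] | $1$ | $0$ | $1/4$ | $2$ |
| Supergravity pseudoscalar | $2/5$ | $3/25$ | $1/5$ | $4$ |

We require $\psi\sim\xi^{1/2+\eta}$ at the boundary, so that there is no source, and $\psi\sim e^{-a\xi/2}$ at the singularity. These conditions define the Friedrichs extension. For $q=1$ they select the decaying solutions used in [8].

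**Discreteness and monotonicity.** Let $\mathcal Q[\psi]=\int(\psi'^2+V\psi^2)\,d\xi$. We have $v\le v(1+v)\le\xi^{-2}$, $s>-1$ and $\eta^2\ge q^2/16$. Hence $V\ge a^2/4-c/\xi^2$ for some $c<1/4$. By Hardy's inequality, $\mathcal Q$ is positive and equivalent to the squared norm of $H_0^1(0,\infty)$.

Functions in this space obey $\psi(\xi)^2\le\xi\int\psi'^2$, and $\int\xi W d\xi<\infty$. By dominated convergence, the embedding into $L^2(Wd\xi)$ is compact. The spectrum is therefore a sequence $0<m_0<m_1<\cdots$, given by the min-max principle [19]:

$$\frac{m_n^2}{25}=\Lambda_n=\min_{\dim\mathcal S=n+1}\ \max_{\psi\in\mathcal S}\ \frac{\mathcal Q[\psi]}{\int W\psi^2d\xi}. \tag{19}$$

The space of trial functions does not depend on $s$. At fixed $\xi$,

$$\partial_sV=\frac{q^2(\epsilon+2v)}{32}>0,\qquad \partial_sW=-\xi W\,\frac{db}{ds}<0.$$

So every quotient in (19) increases strictly with $s$. Hence **each $m_n$ decreases strictly from the isotropic brane to the black brane.** This proves, for all levels, the trend seen numerically in [8].

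**Upper bound.** Write

$$V-\frac{a^2}4=\Big(\frac{q^2s}{16}-\frac14+\eta^2\Big)v-\Big(\frac14-\eta^2\Big)v^2 .$$

The right side is negative unless $q=1$ and $s>3$, and in that case it is at most $(s-3)^2/192$. Set $a_+^2=a^2+(s-3)^2/48$ in that case and $a_+=a$ otherwise. Then $V\le a_+^2/4$, and also $W\ge e^{-b\xi}$.

The comparison equation $-\psi''+\frac14a_+^2\psi=\Lambda e^{-b\xi}\psi$ has the decaying solution $J_{a_+/b}\big(2\sqrt\Lambda\,e^{-b\xi/2}/b\big)$. Imposing $\psi(0)=0$ and using (19), we find

$$\Lambda_n\le\Big(\frac b2\,j_{a_+/b,\,n+1}\Big)^2, \tag{20}$$

where $j_{\nu,i}$ is the $i$-th positive zero of $J_\nu$.

**Lower bound.** Introduce the tortoise coordinate

$$r=\int_\xi^\infty\sqrt W\,d\xi,\qquad 0<r<X\equiv B\Big(\frac b2,\frac3{10}\Big), \tag{21}$$

where $B$ is the Euler beta function. For $\Psi=W^{1/4}\psi$, equation (18) becomes $-\partial_r^2\Psi+U\Psi=\Lambda\Psi$, with

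$$WU=V-W^{1/4}\big(W^{-1/4}\big)''=c_0+c_1v+c_2v^2, \tag{22}$$

$$c_0=\frac{a^2}4-\frac{b^2}{16},\qquad c_1=\frac{q^2s}{16}+\eta^2+\frac1{10}-\frac{7b}{40},\qquad c_2=\eta^2-\frac9{400}.$$

Put $\nu=a/b$. Then $c_0=\frac14b^2(\nu^2-\frac14)$, which is positive by (5). From $r\ge\frac2be^{-b\xi/2}$ and Taylor's theorem,

$$W\,\frac{\nu^2-\frac14}{r^2}\le c_0(1+v)^{7/5}\le c_0\Big(1+\frac75v+\frac7{25}v^2\Big). \tag{23}$$

We compare (22) with (23) term by term. For $q=1$,

$$c_1-\frac75c_0=\frac{4+20\epsilon-7\epsilon^2}{320}+\frac7{80}(1-b)^2,\qquad c_2-\frac7{25}c_0\ge\frac{64-7\epsilon^2}{1600}.$$

For $q=2/5$,

$$c_1-\frac75c_0=\frac{85+20\epsilon-7\epsilon^2}{2000}+\frac7{80}(1-b)^2,\qquad c_2-\frac7{25}c_0\ge\frac{7(25-\epsilon^2)}{10^4}.$$

These quantities are non-negative for $\epsilon\le3$ and $\epsilon\le5$ respectively, whatever the value of $b$. Thus $U\ge(\nu^2-\frac14)/r^2$ for $s\le s_q$.

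If $s>s_q$, we first replace $s$ by $s_q$ in $V$ while keeping $b$ fixed. This lowers $V$. It also keeps $c_0>0$, since the new value of $a$ is at least $1/2$ and $b<1$. The same argument then applies with

$$a_-=\tfrac q4\big(1+\min(s,s_q)\big).$$

The Friedrichs eigenfunctions of $-\partial_r^2+(\nu^2-\frac14)/r^2$ on $(0,X)$ are $\sqrt rJ_\nu(j_{\nu,n+1}r/X)$. The min-max principle and (20) now give, **for every level and every point of the path,**

$$\boxed{\ \frac{5\,j_{a_-/b,\,n+1}}{B\big(\frac b2,\frac3{10}\big)}\ \le\ m_n\ \le\ \frac{5b}2\,j_{a_+/b,\,n+1}\ } \tag{24}$$

**Approach to the black brane.** For $s\le2$ we have $a_-=a_+=a$ for both fields. The ratio of the two bounds is then

$$\frac{bX}2=\frac{\Gamma(1+\frac b2)\,\Gamma(\frac3{10})}{\Gamma(\frac3{10}+\frac b2)}=1+O(\epsilon^2).$$

Therefore

$$m_n=\frac{5b}2\,j_{\nu,n+1}\,\big[1+O(\epsilon^2)\big]\qquad\text{uniformly in }n. \tag{25}$$

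By (5), the order $\nu=\frac{100q}{7\epsilon}[1+O(\epsilon)]$ diverges. At fixed $i$ one has $j_{\nu,i}=\nu+2^{-1/3}A_i\nu^{1/3}+O(\nu^{-1/3})$, where $-A_i$ is the $i$-th zero of the Airy function [20]. For each fixed $n$ this gives

$$\boxed{\ m_n=\frac{5q\,\epsilon}8\left[1+\frac{A_{n+1}}{2^{1/3}}\Big(\frac{7\epsilon}{100q}\Big)^{2/3}+O(\epsilon^{4/3})\right]\ } \tag{26}$$

So no residual mass survives at the black brane. Every level vanishes linearly, as $\frac{25}2q\,|1+\delta|$, with a slope that does not depend on $n$. The splittings $m_{n+1}-m_n$ vanish as $\epsilon^{5/3}$, and the ratios $m_n/m_0$ tend to one.

**Highly excited states.** As $r\to0$, we have $r=\frac2be^{-b\xi/2}[1+O(v)]$. Since $b<1$ implies $v/W\le1$, equation (22) gives $U=(\nu^2-\frac14)/r^2+O(1)$.

As $r\to X$, we have $X-r=\frac{10}3v^{-3/10}[1+O(1/v)]$. Hence $U=(\tilde\nu^2-\frac14)/(X-r)^2+O(1)$, with $\tilde\nu=10\eta/3$. So $U$ differs by a bounded function from the Pöschl-Teller potential

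$$\Big(\frac\pi{2X}\Big)^2\left[\frac{\nu^2-\frac14}{\sin^2(\pi r/2X)}+\frac{\tilde\nu^2-\frac14}{\cos^2(\pi r/2X)}\right].$$

The eigenvalues of the latter are $(\pi/2X)^2(2n+1+\nu+\tilde\nu)^2$, and a bounded perturbation shifts them by a bounded amount. At each point of the path, therefore,

$$m_n=\frac{5\pi}{B(\frac b2,\frac3{10})}\Big(n+\frac12+\frac{a}{2b}+\frac{5\eta}3\Big)+O\Big(\frac1n\Big). \tag{27}$$

The asymptotic spacing is the same for both fields. It decreases strictly along the path, from $3.18$ at the isotropic point to zero.

**Ground state.** The bounds (24) are loose near the isotropic point, but there the ground state can be enclosed more tightly. The function $\psi_*=e^{-a\xi/2}(1+v)^{-1/2-\eta}$ obeys both boundary conditions and satisfies

$$-\psi_*''+V\psi_*=Cv\,\psi_*,\qquad C=\Big(\frac12+\eta\Big)\Big(\frac12+\eta+a\Big)+\frac{q^2s}{16}.$$

Let $H=W^{-1}(-\partial_\xi^2+V)$, acting in $L^2(Wd\xi)$. The moments $\mathcal M_i$, for $i=0,1,2$, are $\|\psi_*\|^2$, $\langle\psi_*,H\psi_*\rangle$ and $\|H\psi_*\|^2$. In the variable $e^{-\xi}$ they are beta integrals:

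$$\mathcal M_i=C^i\,B\Big(a+b+i(1-b),\ 2\eta+\frac{3+2i}5\Big). \tag{28}$$

Put $E_i=\mathcal M_i/\mathcal M_0$ and $\Lambda_*=(j_{a_-/b,\,2}/X)^2$. By (24), $\Lambda_*\le\Lambda_1$, so $(H-\Lambda_0)(H-\Lambda_*)\ge0$. When $E_1<\Lambda_*$, the expectation value of this inequality gives Temple's bound [19]. Together with Rayleigh's bound it reads

$$E_1-\frac{E_2-E_1^2}{\Lambda_*-E_1}\ \le\ \frac{m_0^2}{25}\ \le\ E_1. \tag{29}$$

Table I compares our bounds with the WKB values for the axion. The entries are the closed formulas above, evaluated from the following values and rounded outward:

- At $\delta=0$: $E_1=1.0347$, $E_2=1.1550$, $X=4.942$ and $j_{a_-/b,2}>6.83$.
- At $\delta=-1/2$: $E_1=0.7949$, $E_2=0.6598$, $X=6.711$ and $j_{3/2,2}=7.725$.
- At $(\delta,s)=(-1,1)$: $b=1/15$, $X=32.89$ and $j_{15/2,i}=11.657,\ 15.431,\ 18.923$.

**Table I.** Axion masses in units of $\sqrt{u_2^3/L}$.

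| $(\delta,s)$ | $n$ | WKB value [8] | Proved range | From |
|---|---|---|---|---|
| $(0,\sqrt{21})$ | 0 | 5.192 | 4.84 – 5.09 | (29) |
| $(-1/2,4)$ | 0 | 4.618 | 4.30 – 4.46 | (29) |
| $(-1,1)$ | 0 | 2.073 | 1.77 – 1.95 | (24) |
| $(-1,1)$ | 1 | 2.469 | 2.34 – 2.58 | (24) |
| $(-1,1)$ | 2 | 2.984 | 2.87 – 3.16 | (24) |

All three WKB ground state masses lie above the allowed range.

## VI. Mass spectrum of $0^{++}$

The scalar glueball is the fluctuation of $\varphi$, which mixes with the metric. We set $\chi=0$ and let $\gamma$, $\lambda$ and $\varphi$ in (9) depend on $t$ and $\xi$. Since $h'\neq0$, we can choose the gauge in which $h$ keeps its background value. The $t\xi$ and $x_1x_1$ Einstein equations and the scalar equation of (7) are then

$$2h'\dot\lambda=\frac72\varphi'\dot\varphi,\qquad \Box h=\frac{35}4e^\varphi,\qquad \Box\varphi=-\frac52e^\varphi. \tag{30}$$

Denote the perturbations of $(\varphi,\lambda,\gamma)$ by $(\psi,\lambda_1,\gamma_1)e^{-imt}$, with $m\ne0$. Linearizing (30) and using the background equations gives

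$$
\begin{aligned}
\lambda_1&=\frac{7\varphi'}{4h'}\,\psi,\\
h'(\gamma_1-\lambda_1)'&=h''(\psi+2\lambda_1),\\
\psi''+\Lambda W\psi+\varphi'(\gamma_1-\lambda_1)'&=\varphi''(\psi+2\lambda_1).
\end{aligned}\tag{31}
$$

The remaining Einstein equations follow from the Bianchi identity. To see this, let $\mathcal E_{\mu\nu}$ be the residual of the Einstein equations in Ricci form. By (30), only $\mathcal E^t_t$ and $\mathcal E^\xi_\xi$ can be nonzero. The $t$ component of the identity gives $\partial_t(\mathcal E^t_t-\mathcal E^\xi_\xi)=0$, so the two are equal. The $\xi$ component then gives $h'(\mathcal E^t_t+\mathcal E^\xi_\xi)=0$, so both vanish.

By (12), $\psi+2\lambda_1=k\psi/h'$ and $\varphi''-\varphi'h''/h'=-\frac27kh''/h'$. Eliminating the metric perturbations from (31), we obtain $-\psi''+V_S\psi=\Lambda W\psi$. With (13), the potential is

$$V_S=-\frac{2k^2h''}{7h'^2}=-\frac{10\,b(7-5b)\,v(1+v)}{(5b+7v)^2}.$$

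In terms of $\xi$, the equation takes the simple form

$$-\psi''-\frac{\psi}{2\cosh^2\frac{\xi-\xi_0}2}=\Lambda W\psi,\qquad \xi_0=\ln\frac{7-5b}{5b}. \tag{32}$$

We require $\psi(0)=0$ and $\psi'\in L^2$. At $\xi=\infty$ the solutions behave as $1$ or as $\xi$, so this selects the bounded one. By (31), $\lambda_1$ and $\gamma_1$ are then bounded too, and $\gamma_1$ can be chosen to vanish at the boundary. Such a mode is a uniformly small perturbation of the background. It is not pure gauge, because $\psi$ is the value in our gauge of the invariant combination $\varphi_1-(\varphi'/h')h_1$ of the perturbations of $\varphi$ and $h$.

The ratio $V_S/W$ is bounded because $b<1$. The compactness argument of section V therefore shows that the spectrum is again discrete. At $\Lambda=0$, the bounded solution of (32) is

$$\psi_0=\tanh\frac{\xi-\xi_0}2. \tag{33}$$

For trial functions that vanish wherever $\psi_0$ does, integration by parts gives

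$$\mathcal Q_S[\psi]\equiv\int(\psi'^2+V_S\psi^2)\,d\xi=\int\psi_0^2\,\big[(\psi/\psi_0)'\big]^2d\xi\ \ge0. \tag{34}$$

Also, zero is an eigenvalue only if $\psi_0(0)=0$. There are three cases.

1. If $\xi_0<0$, then (34) applies to all trial functions, and all eigenvalues are positive.
2. If $\xi_0=0$, then $\psi_0$ is a nodeless eigenfunction, so $\Lambda_0=0$.
3. If $\xi_0>0$, then (34) holds on the subspace $\psi(\xi_0)=0$, which has codimension one. Hence $\Lambda_1>0$. The trial function equal to $\psi_0$ for $\xi>\xi_0$ and to zero for $\xi<\xi_0$ has $\mathcal Q_S=0$. It vanishes on an interval, so it cannot solve (32) and is not a minimizer. Hence $\Lambda_0<0$.

The condition $\xi_0=0$ means $b=7/10$, or $s=-20\delta$. On the path this is the point

$$\boxed{\ \delta_c=-\frac1{\sqrt{20}}\simeq-0.224,\qquad s_c=\sqrt{20}\ } \tag{35}$$

Thus **the scalar spectrum is positive for $\delta_c<\delta\le0$, has a massless state at $\delta_c$, and has exactly one tachyon on the rest of the path.** The tachyon lifts to an exponentially growing perturbation of the type IIA solution. No other self-adjoint boundary condition at the singularity removes it. Indeed, compactly supported functions are dense among our trial functions, so one of them already has $\mathcal Q_S<0$.

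The slope at the threshold follows from first-order perturbation theory. The variation of $W$ does not contribute because $\Lambda_0=0$. At $\delta_c$ we have $d\xi_0/d\delta=-2$ and $W=(2\sinh\frac\xi2)^{-7/5}$, and

$$\int_0^\infty(\partial_{\xi_0}V_S)\,\psi_0^2\,d\xi=-\frac14,\qquad \int_0^\infty W\psi_0^2\,d\xi=2^{-7/5}B\Big(\frac45,\frac7{10}\Big).$$

Therefore

$$m_{0^{++}}^2=\frac{25\cdot2^{2/5}}{B(\frac45,\frac7{10})}\,(\delta-\delta_c)+O\big((\delta-\delta_c)^2\big)\simeq19.3\,(\delta-\delta_c). \tag{36}$$

The threshold has a simple interpretation, which the proof does not use. The D2 throat can be viewed as a reduction of AdS gravity with boundary dimension $10/3$ [21]. In that description our background is of Kasner type, with time exponent $p_t=1-b$. The stress tensor of [13], continued to this dimension, gives an energy density proportional to $\frac{10}3p_t-1=\frac13(7-10b)$. The tachyon thus appears exactly when the energy density becomes positive.

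## VII. Conclusion

Moving from the isotropic non-susy D2 brane to the black brane, one meets three distinct events:

| Point $(\delta,s)$ | Event |
|---|---|
| $(-1/\sqrt{20},\sqrt{20})$ | The lightest scalar becomes massless and then tachyonic |
| $(-1/2,4)$ | The flux-tube tension jumps from a finite value to zero |
| $(-1,-1)$ | All pseudoscalar masses vanish according to (26) |

Throughout, the pseudoscalar levels are positive, decrease strictly and obey the bounds (24). The residual mass reported in [8] belongs to the singular point $(-1,1)$, where it is also somewhat smaller than its WKB estimate. Of the confining window $-1/2\le\delta\le0$, only the part $\delta\ge-1/\sqrt{20}$ is free of the homogeneous scalar instability. Beyond that point, the tension and the pseudoscalar masses describe an unstable background.

These results concern classical strings and two-derivative supergravity. The backgrounds are singular, and we have not included string corrections near $u=0$. The low pseudoscalar modes move towards $u=0$ as $\epsilon\to0$, so (26) applies when the supergravity limit is taken first. We have not assigned a temperature to the singular solutions. Their stability at nonzero momentum or in other channels, and the end point of the scalar instability, remain open.
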